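\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\Nseq}{\mathsf{N}_{\mathrm{seq}}}
\newcommand{\None}{\mathsf{N}_{\mathrm{one}}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title{Sobol' Indices of All Orders From a Single Design:\\ Dimension-Free Fluctuations and Optimal Cost}
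\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a model $Y=f(X_1,\dots,X_p)$ with independent inputs. The influence of a group $A$ of inputs is measured by the closed Sobol' index
$$
\frac{\Var(\E[Y\mid X_A])}{\Var(Y)}
$$
and by the associated interaction index. Rank and nearest neighbor estimators read such indices off one sample, but need regularity to converge at rate $\sqrt n$. Pick-Freeze estimators need no regularity, but ask for new runs of the model for every group.

We show that one need not choose. A single random design with no tuning parameter, using fewer than $9n$ runs on average, yields $\sqrt n$-consistent and jointly asymptotically normal estimators of all closed and interaction indices. Only a fourth moment is assumed, and the variance at order $k=|A|$ is at most $C^k$ times the kurtosis, whatever the dimension $p$. For Cram\'er--von Mises indices the estimators depend only on ranks and no moment is needed.

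We then determine the number of runs that sensitivity analysis requires. All indices of order at most $k$ can be estimated within $\eps$ from
$$
\eps^{-2}\exp\Big(C\min\big\{k,\sqrt{k\log(1/\eps)}\big\}\Big)
$$
runs of this design. Up to the constants, no sequential procedure does better, even for one prescribed interaction of order $k$. At fixed accuracy, the full decomposition of the variance into its $2^p-1$ components therefore costs $e^{\Theta(\sqrt p)}$ runs. Finally, the $p$ total indices cost $\Theta(p/\eps^2)$ runs, so that Saltelli's classical scheme has the optimal order.
\end{abstract}

\medskip
\hrule
\tableofcontents
\bigskip
\hrule

\section{Introduction}

{\bf Historical context.}
Global sensitivity analysis apportions the uncertainty of the output $Y=f(X_1,\dots,X_p)$ of a computer code among its independent inputs. Hoeffding's decomposition \cite{Hoe48} splits $\Var(Y)$ into $2^p-1$ nonnegative terms, one for each nonempty group of inputs. After normalization, these terms and their partial sums are the indices of Sobol' \cite{Sob93} and the total indices of Homma and Saltelli \cite{HS96}. The same construction applied to the indicators $\1_{\{Y\le t\}}$ gives the Cram\'er--von Mises (CvM) indices \cite{DSS13,GKL18}, which are the population version of Chatterjee's correlation \cite{Cha21}.

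Runs of the code are expensive and the indices are numerous. Two questions have accordingly driven the subject. Can all the indices be estimated at the parametric rate from one set of runs? And how many runs does the task really take?

\medskip

{\bf Literature review of state of the art.}
A first line of work uses an i.i.d.\ sample. Gamboa, Gremaud, Klein and Lagnoux \cite{GGKL22} adapted Chatterjee's statistic to estimate all first-order indices at once. Chhaibi, Gamboa and Pellegrini \cite{CGP26}, whose paper is our starting point, proved by martingale methods that the Sobol' and CvM rank estimators have Gaussian fluctuations with explicit variances, for any bounded measurable $f$. The centering involves a bias, which is negligible under a regularity condition. They single out the bias as the main obstacle for groups of inputs; see also \cite{DGLW18}. Existing remedies rely on smoothness. Da Veiga et al.\ \cite{DGKLP23} use kernels of high order, and the efficient estimator of Dette and Han \cite{DH26} assumes that the regression function can be learned at rate $o(n^{-1/4})$.

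A second line of work chooses the runs. The Pick-Freeze estimator converges at rate $\sqrt n$ under a moment assumption alone \cite{JKLNP14}, with a sample specific to the group. Saltelli \cite{Sal02} obtains all first-order and total indices from $p+2$ runs per Monte Carlo replicate, and the closed second-order indices from $2p+2$. Owen \cite{Owe13} lowers the price of one interaction of order $k$ from $2^k$ to $2^{\lfloor k/2\rfloor}+2^{\lceil k/2\rceil}$ runs per replicate. The replicated designs of Tissot and Prieur \cite{TP15} give all first-order indices from two Latin hypercubes, and all closed second-order indices from two orthogonal arrays with at least $(p-1)^2$ rows. De Castro and Janon \cite{dCJ15} freeze random sets of inputs to find the active variables of a sparse additive model. Random coalitions are also reused for many Shapley-type values at once in machine learning \cite{FMKHH23,LY24}.

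We know of no earlier design that gives the rate $\sqrt n$ for all indices of a fixed order $k\ge2$, uniformly in $p$ and without assumptions on the structure of $f$. Nor do we know of lower bounds, valid for all designs, on how the cost grows with the order or the dimension.

\medskip

{\bf Our contribution.}
We answer both questions for an experimenter who may choose the runs. We give one design, the same for every group and every accuracy, from which each index of order $k$ is estimated with error $C^k/\sqrt n$ in any dimension. For large $k$ we give a second estimator, on the same design, which reaches a fixed accuracy after only $e^{C\sqrt k}$ runs. We then prove matching lower bounds, for all orders, dimensions and small accuracies. They show that the cost of an interaction of order $k$ is neither polynomial nor exponential in $k$, and that the linear dependence on $p$ cannot be removed for total indices.

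\medskip

{\bf Organization of the paper.}
Section \ref{section:main} introduces the design and states the three main theorems. Section \ref{section:identities} contains the algebraic identities on which the estimators rest. Sections \ref{section:proof_clt}, \ref{section:proof_high} and \ref{section:proof_cost} prove the theorems in turn. Appendix \ref{appendix:L4} recalls an inequality for Hoeffding projections.

\section{Main results}
\label{section:main}

\subsection{Definitions and prerequisites}

Write $[p]=\{1,\dots,p\}$. The input $X=(X_1,\dots,X_p)$ has independent coordinates with values in arbitrary measurable spaces, and we are able to simulate each of them. The output $Y=f(X)$ is real-valued and not almost surely constant. The letters $c,C$ denote positive absolute constants, which may change from line to line. In particular they never depend on $p$.

Let $E_j$ be the operator which integrates out the $j$-th input. The Hoeffding projections
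$$
\Pi_u:=\prod_{j\in u}(I-E_j)\prod_{j\notin u}E_j \ ,\qquad u\subseteq[p] \ ,
$$
are mutually orthogonal in $L^2$, and $\sum_{u\subseteq A}\Pi_u$ is the conditional expectation given $X_A=(X_j)_{j\in A}$.

\paragraph{Sensitivity indices.}
The Sobol' and CvM cases can be treated together. Let $Y'$ be an independent copy of $Y$ and define the random function
\begin{equation}
\label{eq:def_g}
g(x):=f(x)-Y' \quad\text{(Sobol' case)} \ ,\qquad
g(x):=\1_{\{f(x)\le Y'\}} \quad\text{(CvM case)} \ .
\end{equation}
Set $V_u:=\E[(\Pi_ug)(X)^2]$ and $V:=\sum_{u\ne\emptyset}V_u>0$. For $A\neq\emptyset$ and $j\in[p]$, the \emph{interaction}, \emph{closed} and \emph{total} indices are
$$
\rho_A:=\frac{V_A}{V} \ ,\qquad
\rho^{\cl}_A:=\sum_{\emptyset\ne u\subseteq A}\rho_u \ ,\qquad
\rho_j^{\tot}:=\sum_{u\ni j}\rho_u \ .
$$
The \emph{order} of $\rho_A$ and of $\rho_A^{\cl}$ is $|A|$. In the two cases of Eq.~\eqref{eq:def_g}, the closed index equals respectively
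$$
\frac{\Var(\E[Y\mid X_A])}{\Var(Y)}
\qquad\text{and}\qquad
\frac{\int\Var\big(\P(Y\le t\mid X_A)\big)\,dF_Y(t)}{\int F_Y(t)(1-F_Y(t))\,dF_Y(t)} \ .
$$
Our bounds depend on the model only through
$$
\kappa:=\E[g(X)^4]/V^2\ \geq 1 \ .
$$
In the Sobol' case $\kappa=6+2\,\E[(Y-\E Y)^4]/\Var(Y)^2$. In the CvM case $\kappa$ is always finite, and $\kappa=18$ when $F_Y$ is continuous.

\paragraph{The star design.}
A \emph{star} is the following random collection of input points.
\begin{enumerate}
\item Draw three independent copies $X^{(0)},X',X''$ of $X$. We call $X^{(0)}$ the center.
\item Independently, draw an integer $m\ge1$ with $\P(m\ge x)=x^{-3/2}$ for $x=1,2,\dots$
\item Independently for $i=1,\dots,2m$, draw $s_i$ uniformly in $(0,1)$, then a set $\omega_i\subseteq[p]$ which contains each $j$ independently with probability $s_i$. The \emph{satellite} $X^{(i)}$ copies the coordinates of $X^{(0)}$ that lie in $\omega_i$. Its other coordinates are drawn afresh.
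\end{enumerate}
The model is run at every point, and $Y':=f(X')$ is used in Eq.~\eqref{eq:def_g}. A star takes $3+2\zeta(3/2)<9$ runs on average. The design consists of $n$ independent stars. For a statistic $Z$ of one star, $\overline Z_n$ denotes its average over the design. The denominator $V$ is estimated without bias by
$$
U:=\tfrac12\big(g(X^{(0)})-g(X'')\big)^2 \ .
$$

\subsection{Dimension-free fluctuations}

To each index $\rho\in\{\rho_A,\rho_A^{\cl}\}$ we attach an explicit statistic $Z_\rho$ of one star, defined in Eqs.~\eqref{eq:def_Z} and \eqref{eq:def_Zrho}. It is a function of $m$, of the pairs $(s_i,\omega_i)$ and of the observed values of $g$. In the CvM case it thus depends on the outputs only through their ranks. The estimator is
$$
\widehat\rho_n:=\overline{(Z_\rho)}_n\,\big/\,\overline U_n \ ,
$$
where a ratio with zero denominator is set to zero.

\begin{theorem}[Main Theorem -- All indices from one design]
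\label{thm:clt}
Assume only that $\kappa<\infty$. For every closed or interaction index $\rho$ of order $k$,
\begin{equation}
\label{eq:moments_Z}
\E[Z_\rho]=\rho V \ ,\qquad \E[Z_\rho^2]\le C^k\kappa V^2 \ .
\end{equation}
As a consequence, the following holds.
\begin{itemize}
\item (Consistency) We have $\widehat\rho_n\to\rho$ almost surely, and for every $n\geq1$,
$$
\E\big[\min(1,|\widehat\rho_n-\rho|)^2\big]\le\frac{C^k\kappa}{n} \ .
$$
\item (Fluctuations) Jointly over all closed and interaction indices, the vector $\big(\sqrt n(\widehat\rho_n-\rho)\big)_\rho$ converges in law to a centered Gaussian vector with covariance
$$
\Sigma(\rho,\rho')=V^{-2}\,\E\big[(Z_\rho-\rho U)(Z_{\rho'}-\rho'U)\big] \ ,
$$
and $\Sigma(\rho,\rho)\le C^k\kappa$.
\end{itemize}
\end{theorem}

There is no bias term. Since the stars are i.i.d., the empirical version of $\Sigma$ is consistent and provides confidence intervals.

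\paragraph{Key idea.}
Weight a satellite by $(-1)^{|A\setminus\omega|}s^{-|A\cap\omega|}$. We shall see that
\begin{equation}
\label{eq:key_idea}
\E\Big[(-1)^{|A\setminus\omega_1|}\,s^{-|A\cap\omega_1|}\,g(X^{(0)})\,g(X^{(1)})\ \Big|\ s_1=s\Big]
=\sum_{u\subseteq[p]}s^{|u\triangle A|}\,V_u \ ,
\end{equation}
where $\triangle$ is the symmetric difference. The group $A$ enters through the weight alone, and the weight is at most $s^{-k}$ in absolute value, whatever $p$. The right-hand side is a polynomial in $s$ whose value at $s=0$ is $V_A$. Estimation becomes a problem of extrapolation.

\begin{proof}[Sketch of proof]
We integrate in $s$ against kernels $w_r$ which annihilate $s,s^2,\dots,s^r$. Their bias decreases geometrically in $r$, but their variance diverges. We therefore write the target as a telescoping sum over $r$, and estimate the $r$-th term only on the rare stars that have at least $2\cdot4^r$ satellites.

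For this to work, the $r$-th term must be small for each position of the center, and not merely on average. We arrange for it to be a product of \emph{two} small factors, by composing with the polynomial $3x^2-2x^3$, which is flat at both $0$ and $1$. Each factor has size about $2^{-r}$ in $L^4$ and is estimated with a comparable error. The product has size $4^{-r}$, which beats the price $8^{r/2}$ paid for the rarity of large stars.
\end{proof}

\subsection{Indices of high order}

Theorem \ref{thm:clt} is informative once $n\ge C^k$. Accepting a small bias lowers this threshold considerably. The next estimator is defined in Section \ref{section:proof_high} and uses one satellite per star.

\begin{theorem}
\label{thm:high}
Assume $\kappa<\infty$. For every closed or interaction index $\rho$ of order $k$ and every integer $1\le L\le k$, there is an explicit estimator $\widetilde\rho_{n,L}$, computed from $n$ stars, such that
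$$
\E\big[\min(1,|\widetilde\rho_{n,L}-\rho|)^2\big]^{1/2}
\le C\sqrt\kappa\,\bigg(2^{-L}+\frac{e^{C\sqrt{kL}}}{\sqrt n}\bigg) \ .
$$
\end{theorem}

\subsection{The cost of sensitivity analysis}

We now take inputs uniform on $[0,1]$, and consider the class $\mathcal M_p$ of all measurable $f:[0,1]^p\to\R$ with $\kappa\le48$. Any larger constant would do. In the Sobol' case this is a bound on the kurtosis. In the CvM case the class contains every model whose output has no atom.

A \emph{sequential procedure} with $N$ runs draws a random seed and evaluates $f$ at $N$ successive points. Each point is a measurable function of the seed and of the earlier outputs. The final estimates are measurable functions of the seed and of all the outputs. The procedure is \emph{single-stage} if the points depend on the seed only.

For a family $\Ic$ of indices, let $\Nseq(\Ic,\eps)$ be the least $N$ for which some sequential procedure satisfies
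$$
\P\big(|\widehat\rho-\rho|\le\eps\big)\ge\tfrac34\qquad\text{for every }\rho\in\Ic\text{ and every }f\in\mathcal M_p \ .
$$
Let $\None(\Ic,\eps)\ge\Nseq(\Ic,\eps)$ be the same quantity for single-stage procedures. Denote by $\Ic_k$ the family of all closed and interaction indices of order at most $k$, by $\Ic_k^{\cl}$ its closed members, and by $\Ic^{\tot}$ the family of the $p$ total indices. Finally put
$$
\Psi(k,\eps):=\min\Big\{k,\ \sqrt{k\log(1/\eps)}\Big\} \ .
$$

\begin{theorem}[Main Theorem -- Optimal cost]
\label{thm:cost}
Let $p\ge2$, $1\le k\le p$ and $0<\eps\le2^{-12}$. In both the Sobol' and the CvM case, the following holds.
\begin{itemize}
\item (Interactions) For any one set $A$ with $|A|=k$,
\begin{equation}
\label{eq:cost_int}
c\,\eps^{-2}e^{c\Psi(k,\eps)}\le\Nseq(\{\rho_A\},\eps)\le\None(\Ic_k,\eps)\le\eps^{-2}e^{C\Psi(k,\eps)} \ .
\end{equation}
\item (Closed indices)
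\begin{equation}
\label{eq:cost_closed}
c\,\eps^{-2}e^{c\Psi(k,\eps)}\le\None(\Ic_k^{\cl},\eps)\le\eps^{-2}e^{C\Psi(k,\eps)} \ .
\end{equation}
\item (Total indices)
\begin{equation}
\label{eq:cost_total}
\frac{p-1}{512\,\eps^2}\le\Nseq(\Ic^{\tot},\eps)\le\None(\Ic^{\tot},\eps)\le\frac{Cp}{\eps^2} \ .
\end{equation}
\end{itemize}
The upper bounds in \eqref{eq:cost_int} and \eqref{eq:cost_closed} are attained by the star design. The lower bounds already hold for centered models with values in $\{-1,1\}$.
\end{theorem}

By Eq.~\eqref{eq:cost_int}, a design drawn in ignorance of $A$, and shared by all groups, matches the best sequential design devoted to $A$, up to the constant in the exponent.

\subsection{Further remarks}

\paragraph{On simultaneous accuracy.}
Repeat a procedure $C\log(2|\Ic|)$ times and take medians. By Hoeffding's inequality and a union bound, all the estimates are then within $\eps$ simultaneously, with probability at least $3/4$. For $\Ic_k$ this takes $\eps^{-2}e^{C\Psi(k,\eps)}\log p$ runs. For instance, all $\binom p2$ second-order interactions are obtained together from $C\eps^{-2}\log p$ runs. For $k=p$ the logarithm is absorbed in the exponential, and the complete decomposition of the variance costs $\eps^{-2}e^{\Theta(\Psi(p,\eps))}$ runs for large $p$.

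\paragraph{On the origin of the tools.}
Polynomials such as \eqref{eq:key_idea} are related to the multilinear extension of a game \cite{Owe72}, and generating functions of a Hamming distance are standard in population recovery \cite{PSW17,DOS20}. The exponent $\sqrt{k\log(1/\eps)}$ is that of approximate inclusion--exclusion \cite{LN90,KLS96}, or equivalently the approximate degree of the OR function \cite{BCWZ99}. Lemmas \ref{lemma:chebyshev} and \ref{lemma:moments} are continuous analogues of results in that literature, and the product of Chebyshev polynomials in the former follows \cite{She20}. Removing a bias by a randomized telescoping sum is the method of Rhee and Glynn \cite{RG15}. The polynomial $3x^2-2x^3$ is McWeeny's device for improving an approximate projection \cite{McW60}. The Hellinger computation in Lemma \ref{lemma:slabs} is in the spirit of \cite{BJKS04}. What is new is the design, the factorization that keeps the variance bounded in every dimension, and the transfer of moment matching to arbitrary sequential experiments on a bounded model.

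\paragraph{Scope.}
Unlike rank estimators, our method requires independent inputs and control over the runs. Remark \ref{remark:iid} shows that no estimator based on an i.i.d.\ sample has a comparable guarantee. The absolute constants that come out of our proofs are very large. We have not optimized them, and we make no claim about performance at moderate sample sizes.

\paragraph{Open directions.}
The best constant in front of $\Psi$ is unknown. We also leave open the order of $\Nseq(\Ic_k^{\cl},\eps)$: one closed index costs only $C\eps^{-2}$ runs, and our lower bound for the whole family concerns single-stage designs.

\section{Algebraic identities for randomly frozen runs}
\label{section:identities}

In Sections \ref{section:identities} to \ref{section:proof_high} we fix $B\subseteq A\subseteq[p]$ with $k=|A|\ge1$, and we aim at
$$
V_{B,A}:=\sum_{B\subseteq u\subseteq A}V_u \ .
$$
This covers both kinds of indices, because $\rho_AV=V_{A,A}$ and $\rho_A^{\cl}V=V_{\emptyset,A}-V_\emptyset$, where
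\begin{equation}
\label{eq:V_empty}
V_\emptyset=\E\big[g(X^{(0)})g(X'')\big] \ .
\end{equation}
Put $\mu:=\E[g(X)^4]^{1/4}$, so that $\sum_uV_u\le\mu^2=\sqrt\kappa\,V$. It is convenient to attach to a star an infinite sequence of satellites, independent of $m$, of which only the first $2m$ are observed. Each satellite has the law of $X$ and is independent of $Y'$.

Define
$$
M(u):=|B\setminus u|+|u\setminus A| \ ,\qquad
W(s,\omega):=\1_{\{A\setminus B\subseteq\omega\}}\,(-1)^{|B\setminus\omega|}\,s^{-|A\cap\omega|} \ .
$$
Then $0\le M(u)\le p$, with $M(u)=0$ exactly when $B\subseteq u\subseteq A$. Also $|W(s,\omega)|\le s^{-k}$.

A \emph{kernel} is a measurable function $w$ on $(0,1)$ with $|w|_k:=\sup_s s^{-k}|w(s)|<\infty$. We associate with it
$$
\widehat w(M):=\int_0^1s^Mw(s)\,ds \ ,\qquad
R_w:=\sum_{u\subseteq[p]}\widehat w(M(u))\,\Pi_u \ ,\qquad
G_i(w):=w(s_i)\,W(s_i,\omega_i)\,g(X^{(i)}) \ .
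$$

\begin{proposition}[Key identity]
\label{proposition:key}
Conditionally on $(X^{(0)},Y')$, the variables $G_i(w)$, $i\geq1$, are i.i.d.\ with mean $(R_wg)(X^{(0)})$. Moreover $\|G_i(w)\|_4\le|w|_k\,\mu$.
\end{proposition}

\begin{proof}
Given $(X^{(0)},Y',s_i,\omega_i)$, the mean of $g(X^{(i)})$ is $\sum_{u\subseteq\omega_i}(\Pi_ug)(X^{(0)})$. It therefore suffices to check that
$$
\E\big[W(s,\omega_i)\1_{\{u\subseteq\omega_i\}}\ \big|\ s_i=s\big]=s^{M(u)} \ .
$$
The left-hand side is a product over the coordinates $j$. The factor is
\begin{itemize}
\item $s\cdot s^{-1}=1$ if $j\in B\cap u$ or $j\in A\setminus B$;
\item $s\cdot s^{-1}-(1-s)=s$ if $j\in B\setminus u$;
\item $s$ if $j\in u\setminus A$, and $1$ if $j\notin u\cup A$.
\end{itemize}
The moment bound follows from $|G_i(w)|\le|w|_k\,|g(X^{(i)})|$.
\end{proof}

Kernels can be multiplied. Set $(w\star w')(s):=\int_s^1w(t)\,w'(s/t)\,dt/t$.

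\begin{lemma}
\label{lemma:convolution}
We have $\widehat{w\star w'}=\widehat w\,\widehat{w'}$, hence $R_{w\star w'}=R_wR_{w'}$. Furthermore
$$
|w\star w'|_k\le|w'|_k\int_0^1|w(t)|\,t^{-k-1}\,dt \ .
$$
\end{lemma}

\begin{proof}
For the first claim, use Fubini's theorem and substitute $s=tx$. For the second, insert $|w'(s/t)|\le|w'|_k\,(s/t)^k$ in the definition.
\end{proof}

The last lemma of this section disposes of the normalization.

\begin{lemma}
\label{lemma:ratio}
Let $\rho\in[0,1]$, and consider $n$ independent copies of a pair $(Z,U)$, with $U$ as above and $Z\in L^2$. Then
$$
\big\|\min\big(1,|\overline Z_n/\overline U_n-\rho|\big)\big\|_2
\le\frac2V\Big(|\E Z-\rho V|+\frac{\|Z\|_2+2\mu^2}{\sqrt n}\Big) \ .
$$
\end{lemma}

\begin{proof}
If $\overline U_n\ge V/2$, then $|\overline Z_n/\overline U_n-\rho|\le\frac2V|\overline Z_n-\rho\overline U_n|$. Otherwise $1\le\frac2V|\overline U_n-V|$. In both cases the minimum is at most $\frac2V(|\overline Z_n-\rho V|+|\overline U_n-V|)$. We conclude with $\E U=V$ and $\|U\|_2\le2\mu^2$.
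\end{proof}

\section{Proof of dimension-free fluctuations (Main Theorem \ref{thm:clt})}
\label{section:proof_clt}

\subsection{Preliminary lemmas}

For an operator acting on functions of the inputs, $\|\cdot\|$ denotes the norm from $L^4$ to $L^4$. Let $\Lambda_M:=\sum_{u:M(u)=M}\Pi_u$, so that $R_w=\sum_M\widehat w(M)\Lambda_M$.

\begin{lemma}
\label{lemma:L4}
For every $M\ge0$ we have $\|\Lambda_M\|\le3^k\,24^M$.
\end{lemma}

\begin{proof}
Let $Q_l$ be the projection on the Hoeffding components of order $l$ in the variables outside $A$, the variables in $A$ being held fixed. Set $Q_l=0$ for $l<0$. By Theorem \ref{thm:bourgain} and Fubini's theorem, $\|Q_l\|\le24^l$. Sorting the sets $u$ according to $v=u\cap B$ gives
$$
\Lambda_M=\sum_{v\subseteq B}Q_{M-|B\setminus v|}\prod_{j\in v}(I-E_j)\prod_{j\in B\setminus v}E_j \ .
$$
The term indexed by $v$ has norm at most $24^M2^{|v|}$, and $\sum_{v\subseteq B}2^{|v|}\le3^k$.
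\end{proof}

We now define the extrapolation kernels. Let $a:=k+2$ and let $P_r^{(a,0)}$ be the Jacobi polynomial of degree $r\ge0$. We use Rodrigues' formula and the classical uniform bound \cite[Eqs.~(4.3.1) and (7.32.2)]{Sze75}: for $x\in[0,1]$,
\begin{equation}
\label{eq:jacobi}
x^aP_r^{(a,0)}(1-2x)=\frac1{r!}\frac{d^r}{dx^r}\big[x^{r+a}(1-x)^r\big] \ ,\qquad
\big|P_r^{(a,0)}(1-2x)\big|\le\binom{r+a}{r} \ .
\end{equation}
Set
$$
\varphi_r(x):=a\binom{r+a}{r}x^{a-1}P_r^{(a,0)}(1-2x) \ ,\qquad
w_r(s):=48\,\varphi_r(48s)\,\1_{\{s<1/48\}} \ ,\qquad
H_r:=a\binom{r+a}{r}^2 \ .
$$

\begin{lemma}
\label{lemma:kernels}
For every $r\ge0$ we have $\widehat w_r(0)=1$, and $\widehat w_r(M)=0$ for $1\le M\le r$. Moreover $|w_r(s)|\le48^{k+2}H_r\,s^{k+1}$, and $\Delta_r:=R_{w_r}-\Lambda_0$ satisfies
$$
\Lambda_0\Delta_r=\Delta_r\Lambda_0=0 \ ,\qquad \|\Delta_r\|\le3^kH_r\,2^{-r} \ .
$$
\end{lemma}

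\begin{proof}
We have $\widehat w_r(M)=48^{-M}\int_0^1x^M\varphi_r(x)\,dx$. Insert Rodrigues' formula and integrate by parts $r$ times. The boundary terms vanish, so that
$$
\int_0^1x^M\varphi_r(x)\,dx=a\binom{r+a}{r}\frac{(-1)^r}{r!}\int_0^1\Big(\frac{d^r}{dx^r}x^{M-1}\Big)x^{r+a}(1-x)^r\,dx \ .
$$
This is zero for $1\le M\le r$. For $M=0$ it equals $a\binom{r+a}r\int_0^1x^{a-1}(1-x)^r\,dx=1$.

By Eq.~\eqref{eq:jacobi}, $|\varphi_r(x)|\le H_rx^{k+1}$. This gives the pointwise bound on $w_r$, and also $|\widehat w_r(M)|\le48^{-M}H_r$. Since $\Delta_r=\sum_{M>r}\widehat w_r(M)\Lambda_M$, its products with $\Lambda_0$ vanish, and Lemma \ref{lemma:L4} yields $\|\Delta_r\|\le3^kH_r\sum_{M>r}2^{-M}$.
\end{proof}

\subsection{Factorization of the telescoping sum}

With $w_{-1}:=0$, define for $r\ge0$ the kernels
\begin{align*}
\alpha_r&:=w_r-w_{r-1} \ ,\\
\beta_r&:=3(w_r+w_{r-1})-2\big(w_r\star w_r+w_r\star w_{r-1}+w_{r-1}\star w_{r-1}\big) \ .
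\end{align*}

\begin{proposition}
\label{proposition:factorization}
For $0\le M\le p$,
\begin{equation}
\label{eq:telescope}
\sum_{r=0}^p\widehat\alpha_r(M)\,\widehat\beta_r(M)=\1_{\{M=0\}} \ .
\end{equation}
Furthermore, for $w\in\{\alpha_r,\beta_r\}$,
\begin{equation}
\label{eq:both_small}
|w|_k\le C^kH_r^2 \ ,\qquad \|R_w\|\le C^kH_r^2\,2^{-r} \ .
\end{equation}
\end{proposition}

\begin{proof}
The polynomial $\Phi(x)=3x^2-2x^3$ satisfies
$$
\Phi(x)-\Phi(y)=(x-y)\big(3(x+y)-2(x^2+xy+y^2)\big) \ .
$$
By Lemma \ref{lemma:convolution}, $\widehat\alpha_r\widehat\beta_r=\Phi(\widehat w_r)-\Phi(\widehat w_{r-1})$. The sum in Eq.~\eqref{eq:telescope} is therefore $\Phi(\widehat w_p(M))=\1_{\{M=0\}}$.

The sequence $H_r\ge1$ is increasing. The first bound in Eq.~\eqref{eq:both_small} thus follows from Lemma \ref{lemma:convolution} and the pointwise bound on $w_r$. For the second bound, let $r\ge1$ and substitute $R_{w_r}=\Lambda_0+\Delta_r$. The projection $\Lambda_0$ cancels in both operators:
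$$
R_{\alpha_r}=\Delta_r-\Delta_{r-1} \ ,\qquad
R_{\beta_r}=3(\Delta_r+\Delta_{r-1})-2\big(\Delta_r^2+\Delta_r\Delta_{r-1}+\Delta_{r-1}^2\big) \ .
$$
Lemma \ref{lemma:kernels} gives the claim. For $r=0$ it is enough to note that $\|R_{w_0}\|\le2\cdot3^kH_0$.
\end{proof}

\subsection{The estimator and its moments}

Average over the odd and the even satellites separately:
$$
S_r:=4^{-r}\sum_{i=1}^{4^r}G_{2i-1}(\alpha_r) \ ,\qquad
S_r':=4^{-r}\sum_{i=1}^{4^r}G_{2i}(\beta_r) \ .
$$
Both are observed when $m\ge4^r$, an event of probability $8^{-r}$. We set
\begin{equation}
\label{eq:def_Z}
Z_{B,A}:=\sum_{r=0}^p8^r\,\1_{\{m\ge4^r\}}\,S_r\,S_r' \ ,
\end{equation}
and
\begin{equation}
\label{eq:def_Zrho}
Z_{\rho_A}:=Z_{A,A} \ ,\qquad Z_{\rho_A^{\cl}}:=Z_{\emptyset,A}-g(X^{(0)})g(X'') \ .
\end{equation}

{\bf Step 1: The mean.}
Given $(X^{(0)},Y')$, the averages $S_r$ and $S_r'$ are independent. Proposition \ref{proposition:key} and the orthogonality of the $\Pi_u$ give
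$$
\E[S_rS_r']=\E\big[(R_{\alpha_r}g)(X^{(0)})\,(R_{\beta_r}g)(X^{(0)})\big]=\sum_u\widehat\alpha_r(M(u))\,\widehat\beta_r(M(u))\,V_u \ .
$$
As $m$ is independent of these averages, Eq.~\eqref{eq:telescope} shows that $\E Z_{B,A}=V_{B,A}$.

\medskip

{\bf Step 2: The second moment.}
If $D_1,\dots,D_l$ are conditionally i.i.d.\ and conditionally centered, expanding the fourth power gives $\E(\sum_iD_i)^4\le3l^2\,\E D_1^4$. We apply this with $l=4^r$ to the variables $G_{2i-1}(\alpha_r)-(R_{\alpha_r}g)(X^{(0)})$, whose $L^4$ norm is at most $2|\alpha_r|_k\,\mu$. Operator bounds apply to $g$ for each fixed value of $Y'$. Hence, by Eq.~\eqref{eq:both_small},
$$
\|S_r\|_4\le\|R_{\alpha_r}\|\,\mu+3\cdot2^{-r}|\alpha_r|_k\,\mu\le C^kH_r^2\,2^{-r}\mu \ .
$$
The same holds for $S_r'$. By the inequalities of Minkowski and H\"older,
$$
\|Z_{B,A}\|_2\le\sum_{r=0}^p8^{r/2}\,\|S_r\|_4\,\|S_r'\|_4\le C^k\mu^2\sum_{r\ge0}H_r^4\,2^{-r/2} \ .
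$$
For $0<x<1$, the binomial series gives $\binom{r+a}{r}x^r\le(1-x)^{-a-1}$. The choice $x=2^{-1/32}$ leads to $H_r^4\le C^k2^{r/4}$. Therefore $\|Z_{B,A}\|_2\le C^k\mu^2$. Together with Eq.~\eqref{eq:V_empty} and $\|g(X^{(0)})g(X'')\|_2\le\mu^2$, this proves Eq.~\eqref{eq:moments_Z}.

\medskip

{\bf Step 3: Conclusion.}
Consistency follows from the strong law of large numbers, and the error bound from Lemma \ref{lemma:ratio}. When $\overline U_n>0$,
$$
\sqrt n\,(\widehat\rho_n-\rho)=\sqrt n\ \overline{(Z_\rho-\rho U)}_n\,\big/\,\overline U_n \ .
$$
The variables $Z_\rho-\rho U$ are centered, with second moment at most $C^k\kappa V^2$. The multivariate central limit theorem and Slutsky's lemma complete the proof. \qed

\section{Proof of the bound for high orders (Theorem \ref{thm:high})}
\label{section:proof_high}

The kernels of Section \ref{section:proof_clt} live near $s=0$, where the weight $s^{-k}$ is exponentially large. We now extrapolate from values of $s$ close to $1$.

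\begin{lemma}
\label{lemma:chebyshev}
For integers $1\le L\le k$, there is a kernel $w$ such that
$$
\widehat w(0)=1 \ ,\qquad |\widehat w(M)|\le2^{-L}\ \text{ for all integers }M\ge1 \ ,\qquad |w|_k\le e^{C\sqrt{kL}} \ .
$$
\end{lemma}

\begin{proof}
{\bf Step 1: Reduction to a polynomial.}
Let $\lambda:=2k+2$ and $b(s):=\lambda s^{\lambda-1}$. Then
$$
\widehat b(M)=y_M:=\frac{\lambda}{\lambda+M} \ ,\qquad |b|_k=\lambda \ ,\qquad \int_0^1b(t)\,t^{-k-1}dt=2 \ .
$$
By Lemma \ref{lemma:convolution}, the convolution powers satisfy $|b^{\star l}|_k\le\lambda2^{l-1}$. Let $P(y)=\sum_{l=1}^Dc_ly^l$ be a polynomial with $|P|\le1$ on $[0,1]$, and set $w:=\sum_lc_l\,b^{\star l}$. Then $\widehat w(M)=P(y_M)$.

Bernstein's inequality states that a polynomial of degree at most $D$, bounded by $1$ on $[-1,1]$, is bounded at any complex $z$ by $\max_\pm|z\pm\sqrt{z^2-1}|^D$. With $z=2y-1$ we get $|P(y)|\le19^D$ on the circle $|y|=4$. Cauchy's estimate gives $|c_l|\le19^D4^{-l}$, so that
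\begin{equation}
\label{eq:norm_w}
|w|_k\le\lambda\,19^D \ .
\end{equation}

{\bf Step 2: Choice of the polynomial.}
Let $T_d$ be the Chebyshev polynomial of degree $d$. For $1\le i\le L$ put $d_i:=\lceil5\sqrt{k/i}\,\rceil\le6\sqrt{k/i}$. Since $1-y_i\ge i/(5k)$, we have $d_i^2(1-y_i)\ge5$. Hence
$$
\gamma_i:=\frac{1-\cos(\pi/(2d_i))}{1-y_i}\le\frac{\pi^2}{8d_i^2(1-y_i)}\le1 \ .
$$
The polynomial $\phi_i(y):=T_{d_i}(1-\gamma_i(1-y))$ is thus bounded by $1$ on $[0,1]$, with $\phi_i(1)=1$ and $\phi_i(y_i)=0$. Next, consider the polynomial
$$
\psi(y):=\frac{1-T_{d_L}(y)}{d_L^2\,(1-y)} \ .
$$
Because $|T_d'|\le d^2=T_d'(1)$ on $[-1,1]$, we have $0\le\psi\le1$ on $[0,1]$ and $\psi(1)=1$. For $M\ge L$ we have $\psi(y_M)\le2/(d_L^2(1-y_L))\le1/2$. We take
$$
P(y):=y\,\psi(y)^L\prod_{i=1}^L\phi_i(y) \ .
$$
Then $|P|\le1$ on $[0,1]$ and $P(y_0)=1$. Moreover $P(y_M)=0$ for $1\le M\le L$, and $|P(y_M)|\le2^{-L}$ for $M>L$. The degree is at most $1+Ld_L+\sum_id_i\le19\sqrt{kL}$. Eq.~\eqref{eq:norm_w} completes the proof.
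\end{proof}

With this kernel, set $\widetilde Z_{B,A}:=g(X^{(0)})\,G_1(w)$. By Proposition \ref{proposition:key}, its mean is $\sum_u\widehat w(M(u))V_u$. Therefore
$$
\big|\E\widetilde Z_{B,A}-V_{B,A}\big|\le2^{-L}\mu^2 \ ,\qquad \|\widetilde Z_{B,A}\|_2\le e^{C\sqrt{kL}}\mu^2 \ .
$$
Define $\widetilde\rho_{n,L}$ like $\widehat\rho_n$, with $\widetilde Z_{B,A}$ in place of $Z_{B,A}$ in Eq.~\eqref{eq:def_Zrho}. Theorem \ref{thm:high} follows from Lemma \ref{lemma:ratio}. \qed

\section{Proof of the optimal cost (Main Theorem \ref{thm:cost})}
\label{section:proof_cost}

\subsection{Upper bounds}

Let $L:=\lceil\log_2(C_1/\eps)\rceil$, with $C_1$ a large absolute constant, and consider an index of order $k'\le k$. We use Theorem \ref{thm:high} if $L\le k'$, and Theorem \ref{thm:clt} otherwise. In both cases, the truncated root mean square error is at most $\eps/3$ as soon as
$$
n\ge\eps^{-2}\exp\big(C\min\{k',\sqrt{k'L}\}\big) \ .
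$$
So a single $n\le\eps^{-2}e^{C\Psi(k,\eps)}$ serves all of $\Ic_k$, and each estimate fails with probability at most $1/9$. By Markov's inequality, $n$ stars contain more than $72n$ points with probability at most $1/8$. On this event we discard the design and return zero. This is a single-stage procedure with $72n$ runs, which proves the upper bounds in Eqs.~\eqref{eq:cost_int} and \eqref{eq:cost_closed}.

The upper bound in Eq.~\eqref{eq:cost_total} is the classical one \cite{Jan99,Sal02}. Draw $X^{(0)},X',X''$, and let $X^{[j]}$ be $X^{(0)}$ with its $j$-th coordinate resampled. The statistic $\frac12(g(X^{(0)})-g(X^{[j]}))^2$ has mean $\rho_j^{\tot}V$ and $L^2$ norm at most $2\mu^2$. By Lemma \ref{lemma:ratio}, $C\eps^{-2}$ replicates of these $p+3$ runs suffice.

\subsection{Setup for the lower bounds}

{\bf Basic idea.}
The first input selects one of many independent random submodels. The index is then an average over the submodels. To estimate it within $\eps$, a procedure must learn something about roughly $\eps^{-2}$ of them, and we make each one expensive to learn about.

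\medskip

{\bf The models.}
Let $J:=\{2,\dots,p\}$, and fix integers $q\ge2$ and $K\ge2/\eps^2$. A \emph{submodel} is a function $h:[q]^J\to\{-1,1\}$. For $u\subseteq J$, let $v_u(h):=\|\Pi_uh\|_2^2$, computed under the uniform measure on $[q]^J$. Thus $\sum_{u\subseteq J}v_u(h)=1$.

Split $[0,1]$ into $2K$ intervals of equal length, labelled by $(\sigma,i)\in\{-1,1\}\times[K]$. Given submodels $h_1,\dots,h_K$, define
\begin{equation}
\label{eq:hard_model}
f(x):=\sigma\,h_i\big((\lceil qx_j\rceil\vee1)_{j\in J}\big)\qquad\text{when $x_1$ lies in the interval }(\sigma,i) \ .
\end{equation}
We then say that $x$ belongs to \emph{slab} $i$. The output is uniform on $\{-1,1\}$. Hence $\kappa=8$ in the Sobol' case and $\kappa=48$ in the CvM case, so $f\in\mathcal M_p$. The two families of indices coincide, since in the CvM case $g$ is either constant or equal to $(1-f)/2$. As $E_1f=0$, we have $\rho_u=0$ when $1\notin u$, and
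$$
\rho_{u\cup\{1\}}=\frac1K\sum_{i=1}^Kv_u(h_i) \ ,\qquad u\subseteq J \ .
$$
For a family $\Uc$ of subsets of $J$, write $v_\Uc:=\sum_{u\in\Uc}v_u$ and $\rho_\Uc:=\sum_{u\in\Uc}\rho_{u\cup\{1\}}$.

\medskip

{\bf The information gathered in a slab.}
Let $\Pc_+$ and $\Pc_-$ be two laws on submodels. For $|\tau|\le1$, let $\P_\tau$ be the probability under which $h_1,\dots,h_K$ are i.i.d.\ with law $\frac{1+\tau}2\Pc_++\frac{1-\tau}2\Pc_-$, independently of the seed.

Fix a sequential procedure with $N$ runs. Its \emph{transcript} consists of the seed and the $N$ outputs, and it determines the points that were visited. Let $n_i$ be the number of these points in slab $i$, so that $\sum_in_i=N$. Let $\Ec_i$ be the set of submodels compatible with the outputs observed in that slab. We define
$$
\xi_i:=\frac{\Pc_+(\Ec_i)-\Pc_-(\Ec_i)}{\Pc_+(\Ec_i)+\Pc_-(\Ec_i)}\in[-1,1] \ .
$$
The denominator is $\P_0$-almost surely positive, and $\xi_i=0$ when $n_i=0$.

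\begin{lemma}
\label{lemma:slabs}
Assume that $\gamma:=\int v_\Uc\,d\Pc_+-\int v_\Uc\,d\Pc_-\ge4\eps$. If the procedure estimates $\rho_\Uc$ within $\eps$ with probability at least $3/4$ for every model \eqref{eq:hard_model}, then
$$
\E_0\sum_{i=1}^K\xi_i^2\ge\frac{\gamma^2}{512\,\eps^2} \ .
$$
\end{lemma}

\begin{proof}
Let $\tau:=4\eps/\gamma\le1$ and $\bar v:=\E_0\rho_\Uc$. Under $\P_{\pm\tau}$, the index $\rho_\Uc$ has mean $\bar v\pm2\eps$ and variance at most $1/(4K)\le\eps^2/8$. With probability at least $7/8$, it is therefore at distance less than $\eps$ from its mean. So the event $\{\widehat\rho>\bar v\}$ has probability at least $5/8$ under $\P_\tau$, and at most $3/8$ under $\P_{-\tau}$. The two laws of the transcript are at total variation distance at least $1/4$. Their Hellinger affinity is thus at most $\sqrt{1-1/16}\le1-1/32$.

Now fix the seed and a string of outputs. This string is produced if and only if $h_i\in\Ec_i$ for every $i$, where the $\Ec_i$ are the sets it determines. By independence of the $h_i$, the law of the transcript under $\P_{\pm\tau}$ has density $\prod_i(1\pm\tau\xi_i)$ with respect to its law under $\P_0$. The affinity is therefore
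$$
\E_0\prod_i\sqrt{1-\tau^2\xi_i^2}\ \ge\ 1-\tau^2\,\E_0\sum_i\xi_i^2 \ .
$$
Comparing the two bounds gives $\tau^2\,\E_0\sum_i\xi_i^2\ge1/32$.
\end{proof}

\subsection{Total indices}

Take $q=2$, and let $\chi_u(z):=(-1)^{\sum_{j\in u}z_j}$ for $u\subseteq J$. Then $v_u(\chi_u)=1$. For $j\in J$, let $\Pc_+^j$ and $\Pc_-^j$ be the laws of $\chi_u$ when $u$ is uniform among the sets that contain $j$, respectively that do not. With $\Uc=\{u:j\in u\}$ we have $\rho_\Uc=\rho_j^{\tot}$ and $\gamma=1$. Notice that $\P_0$ does not depend on $j$.

View $u$ as a vector in $\mathbb F_2^J$. Each run in slab $i$ reveals one linear form, so the compatible vectors form an affine subspace of codimension at most $n_i$. On this subspace each coordinate is either constant or balanced, and at most $n_i$ coordinates are constant. When the $j$-th coordinate is balanced, the quantity $\xi_i^j$ attached to $\Pc^j_\pm$ vanishes. Hence $\sum_{j\in J}(\xi_i^j)^2\le n_i$. Summing Lemma \ref{lemma:slabs} over $j\in J$ gives $N\ge(p-1)/(512\eps^2)$, which completes the proof of Eq.~\eqref{eq:cost_total}.

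\begin{remark}[I.i.d.\ samples]
\label{remark:iid}
Let $\Pc_+$ and $\Pc_-$ be uniform on $\{\pm\chi_\emptyset\}$ and on $\{\pm\chi_{\{2\}}\}$, and let $\Uc=\{\emptyset\}$. Then $\rho_\Uc=\rho_{\{1\}}$, $\gamma=1$, and $\xi_i=0$ unless $n_i\ge2$. For $N$ i.i.d.\ points this gives $\E_0\sum_i\xi_i^2\le N^2/K$, where $K$ is as large as we like. So no sample size makes an i.i.d.\ design accurate uniformly over $\mathcal M_p$, even at first order. This familiar phenomenon explains why a model-dependent bias has to appear in \cite{CGP26}.
\end{remark}

\subsection{Preliminary lemmas for high orders}

We first build submodels whose variance decomposition reflects a prescribed law $\nu$ on the subsets of $J$. Write $\nu^\downarrow(F):=\sum_{u\subseteq F}\nu(u)$. For $z,z'\in[q]^J$, let $F(z,z'):=\{j\in J:z_j=z_j'\}$ be their \emph{agreement set}.

Fix $\eta\in(0,1]$. Take independent standard Gaussian variables $\zeta_{u,y}$, for $u\subseteq J$ and $y\in[q]^u$, and set
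$$
\Gamma(z):=\sum_{u\subseteq J}\sqrt{\eta\,\nu(u)}\ \zeta_{u,z_u} \ ,\qquad\text{so that}\qquad \E[\Gamma(z)\Gamma(z')]=\eta\,\nu^\downarrow(F(z,z')) \ .
$$
Given $\Gamma$, let the $h(z)$ be independent signs with mean $\frac12\sin\Gamma(z)$. We denote by $\Pc_\nu$ the law of $h$.

\begin{lemma}
\label{lemma:gaussian}
Let $\Pc_\pm:=\Pc_{\nu_\pm}$ for two laws $\nu_+$ and $\nu_-$.
\begin{enumerate}
\item[(a)] Suppose that $|\nu_+^\downarrow(F)-\nu_-^\downarrow(F)|\le\delta$ whenever $F$ is the agreement set of two grid points visited in slab $i$. Then $|\xi_i|\le n_i^2\delta$.
\item[(b)] If $\nu_+(\Uc)-\nu_-(\Uc)\ge\eta$, then the gap $\gamma$ of Lemma \ref{lemma:slabs} is at least $\eta^2/16$ for all large $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Part (a).}
The set $\Ec_i$ prescribes signs $y_1,\dots,y_l$ at $l\le n_i$ distinct grid points. Let $\Gamma_+,\Gamma_-\in\R^l$ be the values at these points of independent fields built from $\nu_+$ and $\nu_-$. Then $\Pc_\pm(\Ec_i)=\E\,\Theta(\Gamma_\pm)$, where
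$$
\Theta(x):=\prod_{a=1}^l\frac12\Big(1+\frac{y_a}2\sin x_a\Big)>0 \ .
$$
For $a\ne b$ we have $|\partial_a\partial_b\Theta|\le\Theta$. The difference $(D_{ab})$ of the two covariance matrices has zero diagonal, and its entries are bounded by $\delta$. Let $\Gamma_t:=\sqrt t\,\Gamma_++\sqrt{1-t}\,\Gamma_-$. Gaussian integration by parts gives
$$
\Big|\frac d{dt}\E\,\Theta(\Gamma_t)\Big|=\frac12\Big|\sum_{a\ne b}D_{ab}\,\E\,\partial_a\partial_b\Theta(\Gamma_t)\Big|\le\frac{l^2\delta}2\,\E\,\Theta(\Gamma_t) \ .
$$
Thus $|\log(\Pc_+(\Ec_i)/\Pc_-(\Ec_i))|\le l^2\delta/2$. Finally, $\xi_i$ is the hyperbolic tangent of half this logarithm.

\medskip

{\bf Part (b).}
For $z\ne z'$ with agreement set $F$,
$$
\E[h(z)h(z')]=\tfrac14\E[\sin\Gamma(z)\sin\Gamma(z')]=\tfrac14e^{-\eta}\sinh\big(\eta\,\nu^\downarrow(F)\big) \ .
$$
Let $\nu^{(r)}$ be the law of the union of $r$ independent sets with law $\nu$, so that $(\nu^{(r)})^\downarrow=(\nu^\downarrow)^r$. Define the probability measure
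$$
\widetilde\nu:=\frac{e^{-\eta}}4\sum_{r\text{ odd}}\frac{\eta^r}{r!}\,\nu^{(r)}+\Big(1-\frac{e^{-\eta}\sinh\eta}4\Big)\delta_J \ ,
$$
where $\delta_J$ is the point mass at $J$. Then $\E[h(z)h(z')]=\widetilde\nu^\downarrow(F(z,z'))$ for all $z,z'$, including $z=z'$.

Now $\sum_{u\subseteq F}v_u(h)$ is the average of $h(z)h(z')$ over uniform pairs that share the coordinates in $F$ and are independent elsewhere. Such a pair has agreement set exactly $F$ with probability at least $1-p/q$. Hence $\E\sum_{u\subseteq F}v_u(h)\to\widetilde\nu^\downarrow(F)$ as $q\to\infty$. By M\"obius inversion, $\E v_u(h)\to\widetilde\nu(u)$ for each $u$. Isolating the term $r=1$, we find
$$
\lim_{q\to\infty}\gamma=\widetilde\nu_+(\Uc)-\widetilde\nu_-(\Uc)\ge\frac{e^{-\eta}}4\big(\eta^2-(\sinh\eta-\eta)\big)\ge\frac{\eta^2}{5e}>\frac{\eta^2}{16} \ ,
$$
because $\sinh\eta-\eta\le\eta^2/5$ on $[0,1]$.
\end{proof}

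The laws $\nu_\pm$ will be mixtures of product measures, with mixing laws supplied by the next lemma.

\begin{lemma}
\label{lemma:moments}
There is an absolute constant $d_0$ with the following property. For every integer $d\ge d_0$ and every $0<\eps\le2^{-12}$, there exist an integer $D\ge c\,\Psi(d,\eps)$ and a number $\eta\in(0,1]$ satisfying
\begin{equation}
\label{eq:eta_conditions}
\eta^2\ge64\,\eps \ ,\qquad \eta^4\,2^{D/2}\ge e^{D/5} \ ,
\end{equation}
together with two probability measures $\pi_\pm$ on $[0,\frac12]$, whose moments agree up to order $D$, such that
$$
\int(1-x)^d\,d\pi_+(x)-\int(1-x)^d\,d\pi_-(x)\ge\eta \ .
$$
\end{lemma}

\begin{proof}
{\bf Step 1: Construction.}
For $D\ge1$, consider the Fej\'er kernel $\mathsf F(\theta):=\sum_{|l|<D}(1-|l|/D)e^{il\theta}\ge0$. We have
$$
2\cos(2D\theta)\,\mathsf F(\theta)=\sum_lc_l\,e^{il\theta} \ ,\qquad c_l:=\big(1-|l/D-2|\big)_++\big(1-|l/D+2|\big)_+ \ ,
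$$
and $c_l=0$ for $|l|\le D$. In particular $(1\pm\cos(2D\theta))\mathsf F(\theta)/(2\pi)$ are probability densities on $[-\pi,\pi]$. Let $\pi_\pm$ be the corresponding laws of $x:=(1-\cos\theta)/4$. As $x^r$ is a trigonometric polynomial of degree $r$, the moments agree up to order $D$.

Let $S$ be the sum of $d$ independent steps, equal to $-1,0,1$ with probabilities $\frac18,\frac34,\frac18$. Then $(1-x)^d=\E e^{i\theta S}$, so the difference of the two integrals equals $\E c_S$. It remains to choose $D$. Put $\ell:=\log(1/\eps)$.

\medskip

{\bf Step 2: The case $\ell\le1000$.}
Take $D:=\lceil\sqrt d/4\rceil$ and $\eta:=1/8$. As $d\to\infty$, the ratio $S/D$ converges in law to $2\zeta$, with $\zeta$ standard Gaussian. Hence
$$
\E c_S\longrightarrow2\,\E\big(1-2|\zeta-1|\big)_+\ge\frac{e^{-9/8}}{\sqrt{2\pi}}>\frac18 \ .
$$
For large $d$, Eq.~\eqref{eq:eta_conditions} holds as well. Moreover $D\ge c\,\Psi(d,\eps)$, since $\Psi(d,\eps)\le32\sqrt d$.

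\medskip

{\bf Step 3: The case $\ell>1000$.}
Take $D:=\big\lfloor\min\{d/1000,\sqrt{d\ell/136}\}\big\rfloor$ and $\eta:=e^{-34D^2/d}$. For large $d$ we have $D\ge2\sqrt d$ and $D\ge c\,\Psi(d,\eps)$. Also $\eta^2\ge e^{-\ell/2}\ge64\eps$ and $\eta^4\ge e^{-0.136D}$, which gives Eq.~\eqref{eq:eta_conditions}.

Let $\mathbb Q$ be the law under which the steps have probabilities $\frac18-\frac Dd,\frac34,\frac18+\frac Dd$. Under $\mathbb Q$, the sum $S$ has mean $2D$ and variance at most $d/4$. The event $\Omega:=\{|S-2D|\le D/2\}$ thus satisfies $\mathbb Q(\Omega)\ge1/2$. For one step, the Kullback--Leibler divergence is at most the $\chi^2$ divergence, which is $16D^2/d^2$. By the data processing inequality,
$$
\frac{16D^2}d\ge\mathrm{KL}(\mathbb Q\,\|\,\P)\ge\mathbb Q(\Omega)\log\frac1{\P(\Omega)}-\log2 \ .
$$
Therefore $\E c_S\ge\frac12\P(\Omega)\ge\frac18e^{-32D^2/d}\ge\eta$.
\end{proof}

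\subsection{Interactions and closed indices}

By symmetry we may take $A=[k]$ in Eq.~\eqref{eq:cost_int}.

\medskip

{\bf Step 1: Bounded orders.}
Let $q=2$ and $\Uc=\{A\setminus\{1\}\}$. Let $\Pc_+$ be the point mass at $\chi_{A\setminus\{1\}}$, and $\Pc_-$ the point mass at any other $\chi_u$. Then $\rho_\Uc=\rho_A$, $\gamma=1$ and $\xi_i^2\le n_i$. Lemma \ref{lemma:slabs} gives $N\ge1/(512\eps^2)$. The same bound holds for $\Ic_k^{\cl}$, which contains $\rho^{\cl}_{\{1\}}=\rho_{\{1\}}$. Since $\Psi(k,\eps)\le k$, both lower bounds are proved when $k$ is below any given absolute constant. From now on $k$ is large.

\medskip

{\bf Step 2: One interaction, sequential procedures.}
Let $J_0:=A\setminus\{1\}$ and $d:=k-1$, and take $D,\eta,\pi_\pm$ from Lemma \ref{lemma:moments}. To sample from $\nu_\pm$, draw $x$ from $\pi_\pm$ and delete each element of $J_0$ independently with probability $x$. For $\Uc=\{J_0\}$ we have $\rho_\Uc=\rho_A$, and
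$$
\nu_\pm(\Uc)=\int(1-x)^d\,d\pi_\pm(x) \ ,\qquad \nu_\pm^\downarrow(F)=\int x^{|J_0\setminus F|}\,d\pi_\pm(x) \ .
$$
The two values $\nu_\pm^\downarrow(F)$ are equal if $|J_0\setminus F|\le D$. Otherwise both lie in $[0,2^{-D}]$. By Lemma \ref{lemma:gaussian}(a), whatever points were chosen,
$$
\xi_i^2\le\min(1,n_i^2\,2^{-D})\le n_i\,2^{-D/2} \ .
$$
For large $q$, Lemma \ref{lemma:gaussian}(b) gives $\gamma\ge\eta^2/16\ge4\eps$. Lemma \ref{lemma:slabs} then yields
\begin{equation}
\label{eq:final}
N\,2^{-D/2}\ge2^{-17}\,\eta^4\,\eps^{-2} \ .
\end{equation}
By Eq.~\eqref{eq:eta_conditions}, $N\ge2^{-17}\eps^{-2}e^{D/5}$. As $D\ge c\,\Psi(k,\eps)$, this proves Eq.~\eqref{eq:cost_int}.

\medskip

{\bf Step 3: All closed indices, single-stage procedures.}
Let now $d:=\lfloor(k-1)/2\rfloor$ and $J_0:=\{2,\dots,2d+1\}$, and take $D,\eta,\pi_\pm$ from Lemma \ref{lemma:moments}. Fix $T\subset J_0$ with $|T|=d$. To sample from $\nu_\pm^T$, draw $x$ from $\pi_\pm$ and add to $T$ each element of $J_0\setminus T$ independently with probability $x$. For $\Uc=\{u:u\subseteq T\}$ we have $\rho_\Uc=\rho^{\cl}_{T\cup\{1\}}\in\Ic_k^{\cl}$, and
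$$
\nu_\pm^T(\Uc)=\int(1-x)^d\,d\pi_\pm(x) \ ,\qquad
(\nu_\pm^T)^\downarrow(F)=\1_{\{T\subseteq F\}}\int(1-x)^{|J_0\setminus F|}\,d\pi_\pm(x) \ .
$$
Choose $q$ so large that $\gamma\ge\eta^2/16$ for every $T$.

Call a slab \emph{useful for $T$} if two grid points visited in it have an agreement set $F$ with $T\subseteq F$ and $|J_0\setminus F|>D$. In any other slab, Lemma \ref{lemma:gaussian}(a) applies with $\delta=0$, so $\xi_i=0$. By Lemma \ref{lemma:slabs}, for every $T$ the expected number of useful slabs is at least $2^{-17}\eta^4\eps^{-2}$.

The procedure is single-stage, so the law of the visited points does not depend on $T$. We average over a uniform choice of $T$. A given subset of $J_0$ with $l$ elements is disjoint from $T$ with probability $\binom{2d-l}d/\binom{2d}d\le2^{-l}$. Given the points, slab $i$ is therefore useful with probability at most $\min(1,n_i^2\,2^{-D})\le n_i\,2^{-D/2}$. Summing over $i$, we obtain Eq.~\eqref{eq:final} once more. This proves Eq.~\eqref{eq:cost_closed} and completes the proof of Theorem \ref{thm:cost}. \qed

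\appendix

\section{On Hoeffding projections in \texorpdfstring{$L^4$}{L4}}
\label{appendix:L4}

That the projection on a given Hoeffding order is bounded in $L^4$, uniformly in the number of variables, is a theorem of Bourgain \cite{Bou80}; see also \cite{Kwa10}. Our kernels use an explicit constant, so we include a proof, following Pisier's semigroup argument \cite{Pis82}.

\begin{theorem}
\label{thm:bourgain}
On any finite product of probability spaces, the projection $Q_l:=\sum_{|u|=l}\Pi_u$ has norm at most $e^{\pi l}\le24^l$ on $L^4$.
\end{theorem}

\begin{proof}
For complex $w$ with nonnegative real part, let
$$
T(w):=\sum_ue^{-w|u|}\Pi_u=\prod_j\big(e^{-w}I+(1-e^{-w})E_j\big) \ .
$$
The first expression shows that $T(w)$ is a contraction of $L^2$. For real $w$, the second shows that it is a contraction of $L^\infty$.

Fix $t>0$ and $|\phi|\le\pi/2$. The family $z\mapsto T(te^{i\phi z})$ is a finite combination of fixed operators, whose coefficients are bounded and analytic on the strip $0\le\operatorname{Re}z\le1$. It contracts $L^\infty$ when $\operatorname{Re}z=0$, and $L^2$ when $\operatorname{Re}z=1$. By Stein's interpolation theorem \cite{Ste56}, it contracts $L^4$ at $z=1/2$. Thus $\|T(w)\|\le1$ whenever $|\arg w|\le\pi/4$. This sector contains the segment $\{\pi+i\theta:|\theta|\le\pi\}$, and
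\[
Q_l=\frac{e^{\pi l}}{2\pi}\int_{-\pi}^{\pi}e^{il\theta}\,T(\pi+i\theta)\,d\theta \ . \qedhere
\]
\end{proof}

\end{document}
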